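\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Kh}{Kh}
\DeclareMathOperator{\Khr}{Khr}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\tr}{tr}
\newcommand{\HFL}{\widehat{\mathrm{HFL}}}
\newcommand{\HFK}{\widehat{\mathrm{HFK}}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bx}{\mathbf{x}}

\title{Links with Khovanov homology of rank at most 16}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

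\begin{abstract}
We classify the links with at least two components whose Khovanov homology over $\bZ/2$ has rank at most $16$. In particular, up to mirror image there are exactly five 2-component links of rank $12$, which answers a question of Li, Xie and Zhang.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Kh(L)$ be the Khovanov homology \cite{Kho} of an oriented link $L\subset S^3$ over $\bF=\bZ/2$. Kronheimer and Mrowka \cite{KM} showed that its rank characterizes the unknot, and Baldwin and Sivek \cite{BS} showed that the trefoils are the only knots of rank $6$. For a link with $n\ge2$ components, the rank is divisible by $4$ and is at least $2^n$. Xie and Zhang \cite{XZ1} proved that the minimum is attained exactly by the \emph{forests of unknots}, which are the links built from unknots and Hopf links by disjoint unions and connected sums. In \cite{XZ2} they also determined the 2-component links of rank $8$ and the 3-component links of rank $12$.

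Li, Xie and Zhang \cite{LXZ} considered the next case, that of 2-component links of rank $12$. They listed four examples and asked whether these are the only ones up to mirror image \cite[Question 1.1]{LXZ}. Their main theorem states that two of the examples, L7n1 and a trefoil together with a meridian, are determined among 2-component links by $\Kh$ with its internal grading $h-q$. Graded Khovanov homology is also known to detect $T(2,6)$ (Martin \cite{Mar}), $T(2,8)$ and $T(2,10)$ (Binns--Dey \cite{BD1}), the Whitehead link and L7n2 (Binns--Dey \cite{BD2}), and L6a2 and L9n15 (Binns \cite{Bin}). In these results the gradings are part of the hypothesis, and they supply the linking number.

This paper assumes only a bound on the total rank. We settle the case of rank $12$, and then that of rank $16$, for any number of components.

For a braid $\beta$, let $\cA(\beta)$ be the union of the closure $\hat\beta$ and its axis. We will need the links
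$$
{\rm L7n1}=\cA(\sigma_1^3),\qquad D:=\cA(\sigma_1^4),\qquad {\rm L9n15}=\cA\big((\sigma_1\sigma_2)^2\big),
$$
where the first two braids have two strands and the last has three. For $j\in\bZ$, let $C_j$ be obtained from $T(2,4)$ by replacing one component with its $(2,j)$-cable. Then $C_j$ is the closure of the 3-braid $(\sigma_1\sigma_2)^6\sigma_1^{j-4}$, and also
\begin{equation}\label{eq_Cj}
C_j=\cA(\sigma_2\sigma_1\sigma_3\sigma_2\sigma_3^{j-2}).
\end{equation}
Write $U$ for the unknot and $H$ for the Hopf link.

\begin{Theorem}\label{thm_main}
Let $L\subset S^3$ be a link with $n\ge2$ components. Then $\rank\Kh(L)\le16$ if and only if either $L$ is a forest of unknots with $n\le4$, or $L$ is isotopic, up to orientation and mirror image, to a link in the following table.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|l}
n&\rank\Kh&\text{links}\\ \hline
2&8&T(2,4)\\
2&12&T(2,3)\sqcup U,\quad T(2,3)\#H,\quad T(2,6),\quad {\rm L7n1},\quad {\rm L9n15}\\
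2&16&T(2,8),\quad \text{the Whitehead link},\quad {\rm L7n2},\quad C_1,\quad C_3\\
3&12&T(3,3)\\
3&16&T(2,4)\sqcup U,\quad T(2,4)\#H,\quad D,\quad C_2
\end{array}
$$
\end{Theorem}

The first and fourth rows are due to \cite{XZ2}; the new content is the completeness of the other three. The second row answers the question of \cite{LXZ}: exactly one link, L9n15, has to be added to their list. Restoring the gradings, we obtain the following corollary. Part (1) contains the main theorem of \cite{LXZ}. To our knowledge, the links in Part (2) were not previously known to be detected.

\begin{Corollary}\label{cor_detection}
\begin{enumerate}
\item Two oriented 2-component links whose Khovanov homologies have rank $12$ and are isomorphic with respect to the internal grading are isotopic as oriented links.
\item Let $L_0$ be $C_1$, $C_2$, $C_3$ or $D$, with any orientation. If $L$ is a link with $\Kh(L)\cong\Kh(L_0)$ as bi-graded groups, then $L$ is isotopic to $L_0$ as an unoriented link.
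\end{enumerate}
\end{Corollary}

As in \cite{Mar,LXZ}, we control sublinks with the spectral sequence of Batson and Seed \cite{BaSe} and then pass to link Floer homology. For the second step we use Nahm's version over $\bZ/2$ \cite{Nah} of Dowlin's rank inequality \cite{Dow}. Most of the work goes into the next two propositions.

\begin{Proposition}\label{prop_two}
Let $L=K\cup U$, where $U$ is unknotted and $K$ is an unknot or a trefoil, and suppose $\dim\HFL(L;\bF)\le16$. Then one of the following holds:
\begin{enumerate}
\item $L$ is $K\sqcup U$ or $K\#H$.
\item $K$ is a closed 2-braid or 3-braid with axis $U$.
\item Up to mirror image, $L$ is the Whitehead link, ${\rm L7n2}$, $T(2,8)$, $C_1$ or $C_3$.
\end{enumerate}
\end{Proposition}

\begin{Proposition}\label{prop_three}
Let $L$ be a 3-component link with $\rank\Kh(L)\le16$. Then one of the following holds:
\begin{enumerate}
\item $L$ is $L'\sqcup U$ or $L'\#H$, where $L'$ is an unlink, a Hopf link or $T(2,\pm4)$.
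\item $L=\cA(\beta)$ for a 2-braid or 3-braid $\beta$ whose closure is a Hopf link.
\item Up to mirror image, $L=C_j$ with $j\in\{0,\pm2,\pm4\}$.
\end{enumerate}
\end{Proposition}

To prove them, we combine the Alexander polynomial method of \cite[Section 3]{LXZ} with restrictions on the pieces of the link Floer complex in which only one Alexander grading varies. These restrictions are obtained in Section \ref{sec_HFL}. The propositions are proved in Sections \ref{sec_two} and \ref{sec_three}, and Theorem \ref{thm_main} and its corollary in Section \ref{sec_main}.

\section{Link Floer homology}\label{sec_HFL}

All homology groups below have coefficients in $\bF$. Let $L=K_1\cup\dots\cup K_n$ be an oriented link with $n\ge2$, and put
$$
l_{ij}=\lk(K_i,K_j),\qquad \lambda_i=(l_{ij}/2)_{j\ne i},\qquad m_i=\frac12\sum_{j\ne i}|l_{ij}|.
$$

We first recall some facts from \cite{OS1}. The group $\HFL(L)$ has a Maslov grading $M$ and Alexander gradings $A_i\in\bZ+m_i$. Set $\delta=M-\sum A_i$. Let $\HFL(L,\ba)$ be the summand in Alexander multi-grading $\ba$. The \emph{support} is the set of $\ba$ for which this is nonzero. There is a $\delta$-preserving isomorphism
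\begin{equation}\label{eq_sym}
\HFL(L,\ba)\cong\HFL(L,-\ba).
\end{equation}
Taking the mirror image preserves the dimension of each summand and replaces $\delta$ by $1-n-\delta$.

Let $F_L=\sum_\ba\chi(\HFL(L,\ba))\,\bx^\ba$ and $s_i=x_i^{1/2}-x_i^{-1/2}$. Then $F_L=\pm s_1\cdots s_n\Delta_L$, where $\Delta_L$ is the symmetrized Alexander polynomial. For a knot $K$ we have $F_K=\Delta_K$. In this notation the Torres formula \cite{Tor} reads
\begin{equation}\label{eq_Torres}
(F_L/s_i)\big|_{x_i=1}=\pm(\bx^{\lambda_i}-\bx^{-\lambda_i})\,F_{L-K_i}.
\end{equation}
We write $\|f\|$ for the $\ell^1$-norm of the coefficients of a polynomial $f$, so that $\|F_L\|\le\dim\HFL(L)$.

We identify a class $\phi\in H^1(S^3-L)$ with its values $(\phi_1,\dots,\phi_n)$ on the meridians. If $L$ is non-split, then by \cite[Theorem 1.1]{OS2} the Thurston norm satisfies
\begin{equation}\label{eq_norm}
\|\phi\|_T+\sum_i|\phi_i|=2\max\big\{\phi\cdot\ba:\HFL(L,\ba)\ne0\big\}.
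\end{equation}
The exterior of a non-split link has no essential disks. By attaching annuli, we may therefore always choose a norm-minimizing surface whose boundary curves are essential and coherently oriented on each boundary torus.

The first lemma is a multi-graded form of \cite[Proposition 2.7]{LXZ}.

\begin{Lemma}\label{lem_top}
Suppose $L$ is non-split and $\HFL(L)$ vanishes for $A_i>m_i$. Then $m_i>0$, and $K_i$ bounds a disk that meets each other $K_j$ transversely in $|l_{ij}|$ points.

If moreover $l_{ij}\ne0$ for all $j\ne i$, then
\begin{equation}\label{eq_factor}
\sum_{\ba:\,a_i=m_i}\dim\HFL(L,\ba)\prod_{j\ne i}x_j^{a_j}=G_i\cdot\prod_{j\ne i}(x_j^{1/2}+x_j^{-1/2}),
\end{equation}
where $G_i$ has non-negative integer coefficients and $\|G_i\|$ is odd. If $\|G_i\|=1$, then $L-K_i$ is a closed braid with axis $K_i$.
\end{Lemma}

\begin{proof}
By \eqref{eq_norm}, the class dual to a Seifert surface of $K_i$ has norm at most $2m_i-1$, so $m_i>0$. The boundary of a norm-minimizing surface consists of a longitude of $K_i$ and $|l_{ij}|$ meridians of each $K_j$. The linking numbers force all of these curves to lie on one component $S$. Hence $2g(S)+2m_i-1\le2m_i-1$. So $S$ is planar, and it caps off to the required disk.

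Now assume all $l_{ij}\ne0$. Give the exterior of $L$ two meridional sutures on each torus, and decompose it along $S$. The sutured Floer homology of the result is the summand $A_i=m_i$ of $\HFL(L)$, and the identification respects differences of Spin$^c$ structures (\cite[Theorem 1.3]{Ju1}, \cite[Proposition 5.4]{Ju2}). The decomposed manifold is a tangle exterior in which, for each $j\ne i$, one strand of $K_j$ carries three parallel meridional sutures. A product annulus around these sutures splits off a solid torus with four longitudinal sutures. This solid torus contributes a tensor factor of dimension two, whose two Spin$^c$ structures differ by the meridian of $K_j$ \cite[Propositions 9.1 and 9.2]{Ju2}. This proves \eqref{eq_factor}.

Modulo $2$, the polynomial $G_i$ is the coefficient of $x_i^{m_i}$ in $F_L/\prod_{j\ne i}s_j$. By \eqref{eq_Torres}, setting $x_j=1$ for all $j\ne i$ turns this quotient into $\pm\prod_{j\neq i}(x_i^{l_{ij}/2}-x_i^{-l_{ij}/2})$. Hence $\|G_i\|$ is odd. If $\|G_i\|=1$, the top summand has dimension $2^{n-1}$, which is Martin's criterion for $L-K_i$ to be braided about $K_i$ \cite[Proposition 1]{Mar}.
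\end{proof}

Next consider the link Floer complex over $\bF[u_1,v_1,\dots,u_n,v_n]$, defined with two basepoints on each component. The variable $u_i$ lowers $M$ by $2$ and $A_i$ by $1$, while $v_i$ preserves $M$ and raises $A_i$ by $1$. The differential lowers $M$ by $1$ and preserves the Alexander gradings. The relative homology action of an arc from $K_i$ to $K_j$ is a chain homotopy between $u_iv_i$ and $u_jv_j$; see \cite[Section 5]{Zem} and \cite[Section 2]{BLZ}. Homology actions have been applied to links of small Floer rank before, by Kim \cite{Kim}. Arguments with horizontal and vertical differentials like those below appear in \cite[Section 12]{OS1} and \cite{BD1}.

Fix $i$, and set $u_j=v_j=0$ for $j\ne i$. The complex then splits according to the value $\bb$ of $(A_j)_{j\ne i}$. We call the summand $\Lambda$ indexed by $\bb$ the \emph{$i$-line at $\bb$}, and drop the subscript from $u_i,v_i,x_i,s_i$. It is a free complex over $\bF[u,v]$ on which $uv$ is null-homotopic. After cancellation we may assume $\partial\equiv0$ modulo $(u,v)$, so the generators of $\Lambda$ form a homogeneous basis of the corresponding part of $\HFL(L)$. The \emph{position} of a generator is its grading $A_i$. We write $\chi(\Lambda)$ for the coefficient of $\bx^\bb$ in $F_L$, which is a polynomial in $x^{\pm1/2}$.

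By \cite[Proposition 7.1]{OS1}, applied with both orientations of $K_i$,
\begin{equation}\label{eq_forget}
\begin{aligned}
H_*\big(\Lambda/(u,v-1)\big)&\cong\HFL(L-K_i,\bb-\lambda_i)\otimes(\bF_{(0)}\oplus\bF_{(-1)}),\\
H_*\big(\Lambda/(v,u-1)\big)&\cong\HFL(L-K_i,\bb+\lambda_i)\otimes(\bF_{(0)}\oplus\bF_{(-1)}).
\end{aligned}
\end{equation}
The right-hand sides carry the Maslov grading. The first left-hand side is graded by $M$, and the second by $M-2A_i+\sum_{j\neq i}l_{ij}$. We call the differentials of the two quotients the \emph{$v$-differential} and the \emph{$u$-differential}. We call $\Lambda$ \emph{acyclic} if both groups in \eqref{eq_forget} vanish. Note that every line has even rank.

A term $v^k\eta$ of $\partial\xi$ has $\eta$ located $k$ positions below $\xi$, and a term $u^k\eta$ has $\eta$ located $k$ positions above $\xi$. In both cases $\delta(\eta)=\delta(\xi)+k-1$.

\begin{Lemma}\label{lem_neighbor}
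Let $\xi$ be a generator of a line at position $a$, and suppose the Maslov gradings of all generators of the line at position $a$ have the same parity. Then the line has a generator $\eta$ at position $a+1$ or $a-1$ with $\delta(\eta)=\delta(\xi)$.
\end{Lemma}

\begin{proof}
Write $uv=\partial\mathsf h+\mathsf h\partial$, where $\mathsf h$ is homogeneous of the same degree as $\partial$. Apply this to $\xi$ and take the coefficient of $uv\,\xi$. We find a generator $\eta$ and a monomial $\mu$ dividing $uv$ such that $\mu\eta$ is a term of $\partial\xi$ or of $\mathsf h\xi$. If $\mu$ were $1$ or $uv$, then $\eta$ would lie at position $a$ and have the opposite parity. So $\mu$ is $u$ or $v$.
\end{proof}

\begin{Lemma}\label{lem_acyclic}
Let $\Lambda$ be a nonzero acyclic line at $\bb$.
\begin{enumerate}
\item $\Lambda$ occupies at least three positions and has rank at least $4$. Moreover, $s^2$ divides $\chi(\Lambda)$.
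\item If $\Lambda$ has rank $4$, then $\chi(\Lambda)=\pm(x^a-x^{a-1}-x^{a'+1}+x^{a'})$ with $a\ge a'+2$. If in addition $a=a'+2$, then $\delta$ is constant on the generators.
\item If $\Lambda$ has rank $4$ and $\bb=0$, then $\chi(\Lambda)=\pm s^2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\partial_u$ and $\partial_v$ be the coefficients of the monomials $u$ and $v$ in $\partial$. The coefficient of $uv$ in $\partial^2=0$ gives $\partial_u\partial_v=\partial_v\partial_u$. Hence
\begin{equation}\label{eq_topzero}
\partial_u\partial_v=0\quad\text{at the highest position of }\Lambda.
\end{equation}

(1) There are at least two positions, since the $v$-differential is nonzero. Suppose there are exactly two, at distance $k$. Then the $v$-differential and the $u$-differential are isomorphisms between them, in opposite directions. Their composition is an automorphism of $\delta$-degree $2k-2$ of a finite-dimensional space. So $k=1$, contradicting \eqref{eq_topzero}. As the rank is even, it is at least $4$. The divisibility follows from \eqref{eq_Torres}.

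(2) Some position carries only one generator, so $\chi(\Lambda)\ne0$. A nonzero multiple of $s^2$ has norm at least $4$. If the norm is $4$, the polynomial has the form $\pm(x^a-x^{a-k}-x^{a'+k}+x^{a'})$ with $k\ge1$ and $a-k\ge a'+k$. Lemma \ref{lem_neighbor}, applied to the unique generator $\xi$ at position $a$, gives $k=1$.

For the remaining statements we make the following observation. Suppose the $u$- and $v$-differentials are equal to $\partial_u$ and $\partial_v$. By acyclicity, $\partial_v\xi\ne0$ and $\xi=\partial_u\eta$ for some homogeneous $\eta$. By \eqref{eq_topzero}, $\partial_v\xi$ and $\eta$ are linearly independent. So there are two generators at position $a-1$, both with grading $\delta(\xi)$.

If $a=a'+2$, the two outer generators have the same parity, so the observation applies. By Lemma \ref{lem_neighbor}, the generator at position $a'$ also has grading $\delta(\xi)$.

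(3) By \eqref{eq_sym}, $a'=-a$. If $a>1$, the four positions are distinct, and Lemma \ref{lem_neighbor} and \eqref{eq_sym} show that $\delta$ is constant. The observation then applies and gives two generators at position $a-1$, which is a contradiction.
\end{proof}

\section{Proof of Proposition \ref{prop_two}}\label{sec_two}

Throughout this section, $L=K\cup U$ satisfies the hypotheses of Proposition \ref{prop_two}. We may assume that $L$ is non-split. Orient it so that $l=\lk(K,U)\ge0$, and put $m=l/2$.

Let $(a,b)$ be the Alexander gradings and $(x,y)$ the variables associated with $(K,U)$, and put $s=x^{1/2}-x^{-1/2}$. A line with fixed $b$ will be called a \emph{row} and denoted by $R_b$. A line with fixed $a$ will be called a \emph{column}. Let $d_b=d_{-b}$ be the rank of $R_b$.

By \eqref{eq_forget}, we have $d_m\ge2$, and $R_b$ is acyclic for $b\ne\pm m$. By Lemma \ref{lem_acyclic}, four nonzero acyclic rows would already have total rank $16$. Therefore
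\begin{equation}\label{eq_onec}
\text{there is at most one $c>0$ such that $c\ne m$ and $R_c\ne0$.}
\end{equation}

For linking number zero we need the following result.

\begin{Theorem}[{\cite[Theorems 6.2 and 6.6]{BD2}}]\label{thm_BD}
A link with the same graded link Floer homology as the Whitehead link is, up to mirror image, the Whitehead link or ${\rm L7n2}$.
\end{Theorem}

\begin{Lemma}\label{lem_zero}
If $l=0$, then up to mirror image $L$ is the Whitehead link or ${\rm L7n2}$.
\end{Lemma}

\begin{proof}
By Lemma \ref{lem_top}, the number $c$ in \eqref{eq_onec} exists. By \eqref{eq_Torres}, $F_L$ vanishes to second order at $y=1$. Hence
$$
F_L=f(x)\,(y^c-2+y^{-c}),\qquad\text{where } f=\chi(R_c)\text{ and } f(x)=f(x^{-1}).
$$

{\bf Case 1.} $f=0$. By Lemma \ref{lem_acyclic}, $d_c=6$, so $d_0\le4$. Every $\HFL(L,(a,b))$ has even dimension. Thus $R_{\pm c}$ each occupy three positions with two generators at each, while $R_0$ occupies at most two positions. It follows that some nonzero column has generators only at $b=\pm c$, with at most two at each.

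This column is not acyclic, by Lemma \ref{lem_acyclic}. Since $\HFK(K)$ has dimension at most one in each Alexander grading, both groups in \eqref{eq_forget} are $\bF_{(k)}\oplus\bF_{(k-1)}$ for the same $k$. Choose a homogeneous basis adapted to the $v$-differential. The two surviving generators have $M\in\{k,k-1\}$, so they do not have $M-2b\in\{k,k-1\}$. Hence there are two further generators, on which $M-2b$ takes the values $k$ and $k-1$. But the $v$-differential sends one of these, at $b=c$, to the other, at $b=-c$. So their values of $M-2b$ differ by $4c-1\ge3$, a contradiction.

{\bf Case 2.} $f\ne0$. Since $s^2$ divides $f$, we have $\|F_L\|\ge16$. So $\|F_L\|=\dim\HFL(L)$, $d_c=4$, and Lemma \ref{lem_neighbor} applies to every generator. Applying it to a column gives $c=1$. The column $a=0$ is nonzero by \eqref{eq_forget}, so $f$ has a nonzero constant term. Lemma \ref{lem_acyclic}(2) now shows that $f=\pm s^2$ and that $\delta$ is constant on $R_1$. By \eqref{eq_sym} and Lemma \ref{lem_neighbor}, $\delta$ takes the same value on $R_{-1}$ and on $R_0$.

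The row $R_0$ occupies the positions $-1,0,1$, and by \eqref{eq_forget} it has generators with $M=0$ and $M=-1$. So $\delta$ is $0$ or $-1$, and mirroring exchanges these values. This determines the graded group $\HFL(L)$ up to mirroring. The Whitehead link is alternating with determinant $8$, so it also satisfies our hypotheses. The lemma now follows from Theorem \ref{thm_BD}.
\end{proof}

\begin{Lemma}\label{lem_positive}
If $l>0$, then either $L=K\#H$, or $K$ is a closed $l$-braid with axis $U$ and $l\in\{2,3,4\}$. If $l=4$, then $\dim\HFL(L)=\|F_L\|$, and after possibly mirroring $L$ and reversing $K$ we have
\begin{equation}\label{eq_Delta4}
\pm\Delta_L=x^ey^{3/2}+x^\kappa y^{1/2}+x^{-\kappa}y^{-1/2}+x^{-e}y^{-3/2}.
\end{equation}
Here $\kappa=\pm\frac12$, while $e=\frac32$ if $K$ is an unknot and $e=\frac52$ if $K$ is a trefoil.
\end{Lemma}

\begin{proof}
Write $\pm F_L=s\sum_bg_b(x)y^b$ and $\bar g(x)=g(x^{-1})$, so that $g_{-b}=-\bar g_b$. By \eqref{eq_Torres}, we can choose the sign so that $g_m(1)=1$, and then
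\begin{equation}\label{eq_moments}
\sum_bg_b=0,\qquad \sum_bb\,g_b=Q:=\frac{x^m-x^{-m}}{s}\,\Delta_K(x).
\end{equation}
All nonzero coefficients of $Q$ are $\pm1$. It has $l$ terms, except when $K$ is a trefoil and $l=1$, in which case it has three. There are three cases, according to the number $c$ in \eqref{eq_onec}.

{\bf Case 1.} There is no such $c$. Then $l(g_m+\bar g_m)=2Q$, so $l\le2$, and Lemma \ref{lem_top} applies to $U$. If $l=1$, it shows that $U$ is a meridian of $K$. If $l=2$, it shows that either $K$ is a closed 2-braid with axis $U$, or $d_1=6$.

Suppose $d_1=6$, so that $d_0\le4$. By \eqref{eq_moments}, $g_0\equiv Q\pmod2$. Hence $d_0=4$, and $g_0=\pm s$ by Lemma \ref{lem_acyclic}(3). Comparing with $Q$, we see that $K$ is an unknot. The columns with $|a|\ge2$ are then acyclic and miss $R_0$, so they vanish by Lemma \ref{lem_acyclic}(1). Thus \eqref{eq_factor} holds for both components. Writing $d(a,b)=\dim\HFL(L,(a,b))$, we get
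$$
d(1,0)=d(1,1)+d(1,-1)=d(1,1)+d(-1,1)=d_1/2=3.
$$
But $d(1,0)=1$, because $R_0$ has rank $4$ and Euler characteristic $\pm s^2$. This finishes Case 1.

In the other two cases $d_c\ge4$, so $\|sg_m\|\le d_m\le4$. We claim that $g_m=x^e$ for some $e$. If not, $g_m$ has a negative coefficient, since $g_m(1)=1$. The norm $\|sg_m\|$ is the total variation of the coefficient sequence of $g_m$. So this norm is $4$, and the nonzero coefficients of $g_m$ form one block of $-1$'s and one longer block of $+1$'s. At the end of the longer block that faces away from the shorter one, $R_m$ has a single generator with no generator at an adjacent position. This contradicts Lemma \ref{lem_neighbor} and proves the claim.

We also have $d_0\le4$. By Lemma \ref{lem_acyclic}(3), $g_0=\nu s$ with $\nu\in\{0,\pm1\}$. Here $\nu=0$ if $l$ is odd, and $\nu\ne0$ forces $(d_m,d_c,d_0)=(2,4,4)$. Solving \eqref{eq_moments} for $g_c$ gives
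\begin{equation}\label{eq_gc}
2c\,g_c=Q-(m+c)x^e-(m-c)x^{-e}-c\nu s.
\end{equation}
Reduce this modulo $2c$ if $l$ is odd, and modulo $c$ if $l$ is even. We conclude that
\begin{equation}\label{eq_twoterms}
\text{if $c>1$, then every exponent of $Q$ is $e$ or $-e$.}
\end{equation}

{\bf Case 2.} $c>m$. Then $c\ge m+1>1$. By \eqref{eq_twoterms}, either $l=1$, $K$ is an unknot and $e=0$, or else $l=2$ and $Q=x^e+x^{-e}$.

If $l=1$, then \eqref{eq_gc} gives $g_c=0$. Hence $d_c=6$ and $d_{1/2}=2$, and $R_{\pm1/2}$ occupy only the positions $\pm\frac12$. As $R_c$ occupies at least three positions, it has a generator with $a\ne\pm\frac12$. The column through this generator is acyclic and occupies at most two positions, contradicting Lemma \ref{lem_acyclic}(1).

If $l=2$, then \eqref{eq_gc} gives $2g_c=x^{-e}-x^e-\nu s$ with $e\neq0$. Hence $\nu\ne0$ and $e=\pm\frac12$. Since $d_c=4$, we have $g_c\ne0$, so $g_c=\pm s$. The support therefore lies in $|a|\le1$, and the column $a=1$ has rank $4$. This contradicts the parity statement of Lemma \ref{lem_top} for $K$.

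{\bf Case 3.} $c<m$. Then $l\ge3$. Since $d_m\le4$, Lemma \ref{lem_top} shows that $d_m=2$ and that $K$ is a closed $l$-braid with axis $U$. Lemma \ref{lem_neighbor}, applied to the column through a generator of $R_m$, gives $c=m-1$. Then \eqref{eq_twoterms} rules out $l\ge5$.

Let $l=4$. Then $Q=x^k+x^{1/2}+x^{-1/2}+x^{-k}$, with $k=\frac32$ for the unknot and $k=\frac52$ for a trefoil. Reducing \eqref{eq_gc} modulo $2$ gives $\nu=\pm1$ and $e=\pm k$. Mirroring $L$ and reversing $K$ replaces $x$ by $x^{-1}$, so we may assume $e=k$. Then $g_1=-x^e+x^{-\nu/2}$, which gives \eqref{eq_Delta4} with $\kappa=-\nu/2$. The five rows contribute $2,4,4,4,2$ to $\|F_L\|$, so $\|F_L\|=16=\dim\HFL(L)$.
\end{proof}

It remains to identify the 4-braids. Let $\mathsf B_\beta(x)$ be the reduced Burau matrix of a braid $\beta$ with exponent sum $w$, so that $\det\mathsf B_\beta=(-x)^w$. Morton \cite{Mo1,Mo2} proved that, up to a unit and the convention for $x^{\pm1}$,
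\begin{equation}\label{eq_Morton}
\Delta_{\cA(\beta)}(x,\dots,x,y)=\det\big(yI-\mathsf B_\beta(x)\big).
\end{equation}
On $B_3$ and $B_4$, define a homomorphism $\rho$ to $SL_2(\bZ)$ by
$$
\sigma_1,\sigma_3\mapsto\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
\sigma_2\mapsto\begin{pmatrix}1&0\\-1&1\end{pmatrix},
$$
and put $\tau=\tr\rho(\beta)$. The matrix $\mathsf B_\beta(-1)$ describes the action of $\beta$ on the first homology of the double branched cover of the disk. This cover is a torus with one or two boundary circles. So the characteristic polynomial of $\mathsf B_\beta(-1)$ is $y^2-\tau y+1$ for $\beta\in B_3$, and $(y-1)(y^2-\tau y+1)$ for $\beta\in B_4$.

\begin{Lemma}\label{lem_four}
If $l=4$, then up to mirror image $L$ is $T(2,8)$, $C_1$ or $C_3$.
\end{Lemma}

\begin{proof}
Write $L=\cA(\beta)$ with $\beta\in B_4$. Comparing \eqref{eq_Delta4} with \eqref{eq_Morton}, we obtain
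\begin{equation}\label{eq_wtau}
|w|=2e,\qquad \tau=-1-(-1)^{e-\kappa}\in\{0,-2\}.
\end{equation}

{\bf Case 1.} $K$ is an unknot. The highest nonzero column is $a=2$, and it has rank $2$. By Lemma \ref{lem_top}, $U$ is also a closed braid with axis $K$; that is, $\beta$ is exchangeable. After mirroring, which does not change $\tau$, we may assume $w=3$.

By a theorem of Morton (\cite{Mo1}; see also \cite[Section 3]{MR}), an exchangeable 4-braid is conjugate to a product of three factors $a_{ij}^{\pm1}$, where
$$
a_{ij}=(\sigma_{i-1}\cdots\sigma_{j+1})\,\sigma_j\,(\sigma_{i-1}\cdots\sigma_{j+1})^{-1},\qquad 4\ge i>j\ge1.
$$
Since $w=3$, all three factors are positive. Since $\hat\beta$ is connected, their index pairs are the edges of a tree on $\{1,2,3,4\}$. Conjugation by $\gamma=\sigma_3\sigma_2\sigma_1$ rotates the indices cyclically, and $a_{ij}a_{jk}=a_{ik}a_{ij}=a_{jk}a_{ik}$ for $i>j>k$ \cite{BKL}. Up to rotation, the sixteen trees are
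$$
\{21,43,32\},\quad\{21,43,31\},\quad\{21,43,42\},\quad\{21,32,42\},\quad\{21,31,42\}.
$$
Each has two cyclic orderings of its edges. For the first three trees the orderings give conjugate braids, because $a_{21}$ and $a_{43}$ commute, and
$$
a_{43}a_{32}a_{21}=a_{43}a_{21}a_{31}=a_{42}a_{43}a_{21}=\gamma.
$$
The last two trees give the braids
$$
a_{21}a_{32}a_{42}=\sigma_1\sigma_3\sigma_2,\qquad
a_{32}a_{21}a_{42}=a_{21}a_{31}a_{42}=\sigma_2\sigma_1\sigma_3\sigma_2\sigma_3^{-1},\qquad
a_{21}a_{42}a_{31}.
$$
The first is conjugate to $\gamma$. The third has $\tau=-6$, which \eqref{eq_wtau} excludes. Hence $L$ is $\cA(\gamma)=T(2,8)$ or, by \eqref{eq_Cj}, $C_1$.

{\bf Case 2.} $K$ is a trefoil, so $w=\pm5$. A matrix of trace $0$ in $SL_2(\bZ)$ is conjugate to $\rho(\sigma_1\sigma_2\sigma_1)^{\pm1}$. Passing to the abelianization $\bZ/12$, we see that $\tau=0$ would imply $w\equiv\pm3\pmod{12}$. So $\tau=-2$, $\kappa=\frac12$, and $\Delta_L=(1+x^2y)(1+x^3y^2)$ up to a unit. Since $\dim\HFL(L)=\|F_L\|$, formula \eqref{eq_norm} gives
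$$
\|(p,q)\|_T=|2p+q|+|3p+2q|.
$$

We claim that $L$ is not hyperbolic. Suppose it is. The classes $(1,-2)$ and $(2,-3)$ have norm $1$ and are nonzero on both boundary tori. So they are represented by incompressible thrice-punctured spheres $P$ and $P'$, which may be taken totally geodesic by \cite[Theorem 3.1]{Ada}. Then $P\cap P'$ is a union of disjoint simple geodesics.

On the meridian and longitude of $K$, the class $(p,q)$ takes the values $(p,4q)$. On those of $U$ it takes the values $(q,4p)$. So $\partial P$ and $\partial P'$ have algebraic intersection number $\pm4$ on each of the two tori. Thus $P\cap P'$ has at least eight ends, and it contains at least four geodesics that run from cusp to cusp. A thrice-punctured sphere contains at most three disjoint simple geodesics of this kind. This proves the claim.

By Thurston's hyperbolization of mapping tori \cite{Thu}, $\beta$ is periodic or reducible. A periodic 4-braid is conjugate to a power of $\gamma$ or of $\gamma\sigma_1$, so its exponent sum is divisible by $3$ or by $4$. Hence $\beta$ is reducible. As $\beta$ permutes the punctures transitively, it preserves a pair of curves that each enclose two punctures. So $K$ is a 2-cable of the closure of some $\sigma_1^i\in B_2$. The trefoil has no non-trivial companion, so $i=\pm1$. After mirroring, $L=C_j$ and $K=T(2,j)$, so $j=\pm3$. By \eqref{eq_Cj} we have $|j+2|=|w|=5$, and therefore $j=3$.
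\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_two}]
If $L$ is split, it is $K\sqcup U$. Otherwise apply Lemma \ref{lem_zero} if $l=0$, and Lemmas \ref{lem_positive} and \ref{lem_four} if $l>0$.
\end{proof}

\section{Proof of Proposition \ref{prop_three}}\label{sec_three}

Let $r(L)$ be the rank of the reduced Khovanov homology $\Khr(L)$. By \cite[Corollary 3.2.C]{Shu}, $\rank\Kh(L)=2r(L)$. We will use the following two theorems.

\begin{Theorem}[{\cite[Corollary 1.4]{Nah}}]\label{thm_Nahm}
Every $n$-component link $L\subset S^3$ satisfies $\dim\HFL(L;\bF)\le2^{n-1}r(L)$.
\end{Theorem}

\begin{Theorem}[{\cite[Theorem 1.1 and Section 4]{BaSe}}]\label{thm_BaSe}
If $L$ is the union of disjoint sublinks $L'$ and $L''$, then $r(L)\ge2r(L')r(L'')$. If equality holds, then $\Kh(L)\cong\Kh(L')\otimes\Kh(L'')$ up to an overall shift of the internal grading. When $L'$ and $L''$ are knots, the shift is twice their linking number.
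\end{Theorem}

Let $L=K_1\cup K_2\cup K_3$ satisfy $r(L)\le8$, so that $\dim\HFL(L)\le32$. Each sublink $L_{ij}=K_i\cup K_j$ has $r(L_{ij})\le4$. By \cite{XZ1,XZ2}, it is an unlink, a Hopf link or $T(2,\pm4)$. In particular, all $K_i$ are unknots. If $L$ is split, then Part (1) of the proposition holds, so we assume from now on that $L$ is non-split.

The link Floer homology of the unlink is supported at the origin. For the Hopf link and $T(2,\pm4)$, the dimensions of the summands are the absolute values of the coefficients of $F_{L_{ij}}$. Up to sign, this polynomial is $s_is_j$ for the Hopf link, and
\begin{equation}\label{eq_T24}
s_is_j\big(x_i^{\epsilon/2}x_j^{1/2}+x_i^{-\epsilon/2}x_j^{-1/2}\big)=s_i\big(x_i^{\epsilon/2}x_j-\epsilon s_i-x_i^{-\epsilon/2}x_j^{-1}\big)
\end{equation}
for $T(2,\pm4)$, where $\epsilon=\pm1$ depends on the chirality and the orientation. In every case $|A_j|\le|l_{ij}|/2$ on $\HFL(L_{ij})$.

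Let $P_c$ be the summand of $\HFL(L)$ with $A_3=c$.

\begin{Lemma}\label{lem_box}
For each $i$, the group $\HFL(L)$ vanishes for $A_i>m_i$.
\end{Lemma}

\begin{proof}
We may take $i=3$. Suppose $P_c\ne0$ for some $c>m_3$. By \eqref{eq_forget}, all 1-lines and 2-lines in $P_c$ are acyclic, and $P_{c'}\ne0$ for some $c'$ with $|c'|\le m_3$. By \eqref{eq_sym}, the latter implies $\dim P_c<16$.

By Lemma \ref{lem_acyclic}(1), $P_c$ contains exactly three nonzero lines in each of the two directions, and each of them occupies exactly three positions. In each direction, one of the lines has rank $4$. By Lemma \ref{lem_acyclic}(2), the Euler characteristic of $P_c$ is nonzero and is supported in a $3\times3$ block of consecutive gradings. It is also divisible by $s_1^2s_2^2$. So it is a nonzero integer multiple of $s_1^2s_2^2$ times a monomial, and its norm is at least $16$. This is a contradiction.
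\end{proof}

Thus Lemma \ref{lem_top} applies to all three components.

\begin{Lemma}\label{lem_cable}
If $|l_{13}|=|l_{23}|=2$, then up to mirror image $L=C_j$ with $j\in\{0,\pm2,\pm4\}$.
\end{Lemma}

\begin{proof}
Orient $L$ so that $l_{13}=l_{23}=2$, and put $k=l_{12}$ and $X=x_1x_2$. Theorem \ref{thm_BaSe} is an equality both for $L_{13}\cup K_2$ and for $L_{23}\cup K_1$. With respect to the internal grading, the Poincar\'e polynomial of $\Kh(T(2,4))\otimes\Kh(U)$ is
\begin{equation}\label{eq_internal}
(1+t^2)^2(1+t+t^2+t^4)
\end{equation}
up to a power of $t$. This is not palindromic, so $L_{13}$ and $L_{23}$ have the same chirality. Hence they have the same $\epsilon$ in \eqref{eq_T24}.

Applying \eqref{eq_forget} to the 2-lines gives $\dim P_2\ge4$, $\dim P_1\ge8$ and $\dim P_0\ge4$. By Lemma \ref{lem_top}, $\dim P_2$ is an odd multiple of $4$. Therefore
$$
\dim P_2=4,\qquad \dim P_1\le10.
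$$
More precisely, the 2-lines in $P_1$ with $A_1-\frac k2=-1,0,1$ have ranks at least $2,4,2$. The other 2-lines in $P_1$ are acyclic, and they vanish because $8+4>10$. The same holds for the 1-lines. So $P_1$ is supported in the $3\times3$ block centered at $(\frac k2,\frac k2)$.

Write $\pm F_L=s_1s_2\sum_cg_c(x_1,x_2)x_3^c$. By \eqref{eq_Torres} and \eqref{eq_T24}, for a suitable choice of sign,
$$
g_2(x,1)=g_2(1,x)=x^{(k+\epsilon)/2},\qquad
g_1(x,1)=g_1(1,x)=-\epsilon x^{k/2}(x^{1/2}-x^{-1/2}).
$$
By \eqref{eq_factor}, $P_2$ occupies a $2\times2$ block, so $g_2=X^{(k+\epsilon)/2}$. Since $g_1$ is supported in the $2\times2$ block centered at $(\frac k2,\frac k2)$, there is an integer $\nu$ such that
$$
g_1=X^{k/2}\big(-\epsilon(X^{1/2}-X^{-1/2})+\nu s_1s_2\big).
$$
The part of $X^{-k/2}s_1s_2g_1$ that is symmetric under inverting both variables is $\nu s_1^2s_2^2$. Hence $16|\nu|\le\dim P_1$, and $\nu=0$. The Euler characteristic of $P_1$ is therefore
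\begin{equation}\label{eq_hexagon}
\pm X^{k/2}\big(x_1x_2-x_1-x_2+x_1^{-1}+x_2^{-1}-x_1^{-1}x_2^{-1}\big).
\end{equation}

By \eqref{eq_Torres}, $(X-X^{-1})\Delta_{L_{12}}=\pm\sum_cc\,g_c$. By the formulas above and \eqref{eq_sym}, this depends only on $X$. So $|A_1-A_2|\le1$ on $\HFL(L_{12})$. Since $\lambda_3=(1,1)$, every 3-line with $|A_1-A_2|\ge2$ is acyclic.

Suppose such a line is nonzero. It misses $P_{\pm2}$, so by Lemma \ref{lem_acyclic}(1) it meets both $P_1$ and $P_{-1}$. By \eqref{eq_sym}, $P_1$ is then nonzero at both corners $(\frac k2\pm1,\frac k2\mp1)$ of its block. By \eqref{eq_hexagon}, the dimension at each of these corners is even, and each of the two outer 2-lines of $P_1$ has two further generators. So all three 2-lines of $P_1$ have rank at least $4$, contradicting $\dim P_1\le10$.

We have shown that $|A_1-A_2|\le1$ on $\HFL(L)$. By \eqref{eq_norm}, the class $(1,-1,0)$ has Thurston norm zero. The boundary of a norm-minimizing surface consists of one curve of integral slope around $K_1$, one around $K_2$, and none around $K_3$. As the surface has no disk components, these two curves cobound an annulus. So $K_2$ is a parallel copy of $K_1$ in the complement of $K_3$. Since $L_{13}=T(2,\pm4)$ and $|k|\le2$, the lemma follows.
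\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_three}]
By Lemma \ref{lem_top}, all $m_i$ are positive. If some $m_i=\frac12$, then $K_i$ is a meridian of another component, and Part (1) holds. If two of the numbers $|l_{ij}|$ are equal to $2$, then Part (3) holds by Lemma \ref{lem_cable}. If neither happens, no $l_{ij}$ is zero, and after relabeling two cases remain.

{\bf Case 1.} $|l_{12}|=|l_{23}|=1$ and $|l_{13}|=2$. Then $m_3=\frac32$. Applying \eqref{eq_forget} to the 2-lines gives $\dim P_{\pm1/2}\ge8$. So $4\|G_3\|=\dim P_{3/2}\le8$, and $\|G_3\|=1$.

{\bf Case 2.} $|l_{12}|=|l_{23}|=|l_{13}|=1$. The support lies in the cube $\{-1,0,1\}^3$, and by \eqref{eq_sym} a factorization \eqref{eq_factor} holds on each of its six faces. Thus the dimension at the midpoint of an edge, or at the center of a face, is the sum of the dimensions at the vertices of that edge or face. The eight vertices have total dimension $2\|G_3\|$, and each lies on three edges and three faces. So $14\|G_3\|\le32$. As $\|G_3\|$ is odd, it equals $1$.

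In both cases the Hopf link $L_{12}$ is a closed braid with axis $K_3$, and Part (2) holds.
\end{proof}

\section{Proof of the main theorem}\label{sec_main}

We still have to decide which of the 3-braids and cables in Propositions \ref{prop_two} and \ref{prop_three} occur. Recall that $r(L)\ge\det(L)$, since $\det(L)$ is the absolute value of the Jones polynomial at $-1$.

\begin{Lemma}\label{lem_3braid}
Suppose the closure of $\beta\in B_3$ is an unknot, a Hopf link or a trefoil, and $r(\cA(\beta))\le8$. Then up to mirror image $\cA(\beta)$ is $T(2,6)$, $D$ or ${\rm L9n15}$, respectively.
\end{Lemma}

\begin{proof}
By \eqref{eq_Morton} and \eqref{eq_Torres}, we have $\det(\hat\beta)=|2-\tau|$ and $\det(\cA(\beta))=2|2+\tau|$. The first number is $1$, $2$ or $3$, and the second is at most $8$. So $|\tau|\le1$, and $\rho(\beta)$ has finite order. The homomorphism $\rho\colon B_3\to SL_2(\bZ)$ is onto, and its kernel is generated by the central element $(\sigma_1\sigma_2)^6=(\sigma_1\sigma_2\sigma_1)^4$. Hence $\beta$ is conjugate to a power of $\sigma_1\sigma_2$ or to an odd power of $\sigma_1\sigma_2\sigma_1$.

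The closure of $(\sigma_1\sigma_2)^k$ is $T(3,k)$. So $k=\pm1$ or $\pm2$, which gives $T(2,6)$ or L9n15. For odd $k$, the closure of $(\sigma_1\sigma_2\sigma_1)^k$ has two components with linking number $k$, so $k=\pm1$. Finally, $\cA(\sigma_1\sigma_2\sigma_1)=D$, because both links consist of two regular fibers and the exceptional fiber of the $(2,1)$ Seifert fibration of $S^3$.
\end{proof}

Suppose $L_o$ and $L_u$ are the oriented and unoriented resolutions of a diagram of $L$ at a positive crossing. Let $c$ be the number of negative crossings of $L_u$, for some orientation, minus that of $L$. The skein exact sequence is
\begin{equation}\label{eq_skein}
\Khr^{h-c-1,q-3c-2}(L_u)\to\Khr^{h,q}(L)\to\Khr^{h,q-1}(L_o)\to\Khr^{h-c,q-3c-2}(L_u).
\end{equation}
We also use the reduced Bar-Natan spectral sequence \cite{Tur}. It starts at $\Khr(L)$, and its differentials have bi-degrees $(1,2k)$ with $k\ge1$. Its limit has one generator in homological grading $2\lk(L',L-L')$ for each sublink $L'$, possibly empty, that omits the marked component. From the tables \cite{KAT} we take the facts that $r(T(3,4))=5$, and that $\Khr(T(3,5))$ has seven generators, in the bi-degrees
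$$
(h,q)=(0,8),\ (2,12),\ (3,14),\ (4,14),\ (5,18),\ (6,18),\ (7,20).
$$

\begin{Lemma}\label{lem_Cj}
We have $r(C_j)\ge10$ for $j\in\{4,0,-2,-4\}$.
\end{Lemma}

\begin{proof}
Orient $C_j$ as a closed 3-braid, and put $W_j^{h,q}=\Khr^{h,q+j}(C_j)$. The limit of the Bar-Natan spectral sequence has generators in homological gradings $0,8$ if $j$ is odd, and $0,8,j+4,j+4$ if $j$ is even.

The link $C_3$ is the closure of $(\sigma_1\sigma_2)^5\sigma_1$. Its resolutions at the last crossing are $T(3,5)$ and the unknot. Since $\Khr(C_3)$ is nonzero for $h=8$, we must have $c=7$ in \eqref{eq_skein}, and $W_3$ has eight generators, in the bi-degrees
\begin{equation}\label{eq_W3}
(0,6),\ (2,10),\ (3,12),\ (4,12),\ (5,16),\ (6,16),\ (7,18),\ (8,20).
\end{equation}
Resolving the last crossing of $(\sigma_1\sigma_2)^6\sigma_1^{j-5}\cdot\sigma_1$ gives $C_{j-1}$ and the 2-component unlink, with $c=8+(j-5)$. So there is an exact sequence
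\begin{equation}\label{eq_Wj}
E_j^{h,q}\to W_j^{h,q}\to W_{j-1}^{h,q}\to E_j^{h+1,q}\to W_j^{h+1,q},
\end{equation}
where $E_j$ has two generators, in the bi-degrees $(j+4,2j+10)$ and $(j+4,2j+12)$.

The group $W_4$ has dimension at least $3$ for $h=8$. So the connecting map in \eqref{eq_Wj} vanishes for $j=4$, and $r(C_4)=10$.

Now let $j\le0$ be even. Every $E_i$ is supported where $q-2h\in\{2,4\}$. Hence the classes of $W_3$ in the bi-degrees $(3,12)$ and $(5,16)$ have nonzero images in $W_j$. Since $W_3^{7,16}=0$, the sequence \eqref{eq_Wj} gives $\dim W_2^{6,16}=2$. The group $E_i^{6,16}$ is one-dimensional for $i=2$ and zero otherwise, so $W_j^{6,16}\ne0$.

This last group does not survive the Bar-Natan spectral sequence. So $W_j$ has a generator with $h=5$ and $q\le14$, or with $h=7$ and $q\ge18$. We have thus found three generators in odd homological gradings. The limit has rank $4$ and lies in even gradings, so $r(C_j)\ge4+2\cdot3$.
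\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Suppose $r(L)\le8$. We distinguish three cases.

{\bf Case 1.} $n=2$. By Theorem \ref{thm_BaSe}, $r(K_1)r(K_2)\le4$, and both factors are odd. By \cite{KM,BS}, one component is an unknot and the other is an unknot or a trefoil. By Theorem \ref{thm_Nahm}, Proposition \ref{prop_two} applies. The 2-braids that occur there are $\sigma_1^{\pm1}$ and $\sigma_1^{\pm3}$, which give $T(2,4)$, L7n1 and their mirror images. The 3-braids are handled by Lemma \ref{lem_3braid}.

{\bf Case 2.} $n=3$. We apply Proposition \ref{prop_three}. Up to mirror image, Part (1) gives a forest of unknots, $T(2,4)\sqcup U$ or $T(2,4)\#H$. Part (2) gives $\cA(\sigma_1^2)=T(3,3)$ or, by Lemma \ref{lem_3braid}, $D$. Part (3) gives $C_2$, by Lemma \ref{lem_Cj}.

{\bf Case 3.} $n\ge4$. Since $\rank\Kh(L)\ge2^n$, we have $n=4$ and equality holds. By \cite[Theorem 1.2]{XZ1}, $L$ is a forest of unknots.

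It remains to verify the ranks in the table. A non-split alternating link has $r=\det$, and disjoint union with $U$ or connected sum with $H$ doubles $r$. The values $r(T(3,3))=r({\rm L7n1})=6$ are recorded in \cite{XZ2,LXZ}.

For each remaining link, \eqref{eq_skein} gives an upper bound by resolving one crossing, as shown below. For $C_j$ we use the last crossing of $(\sigma_1\sigma_2)^6\sigma_1^{j-4}\sigma_2^{-1}\cdot\sigma_2$. We present L9n15 as the closure of $(\sigma_1\sigma_2)^4\sigma_1$, and L7n2 as the pretzel link $P(3,-2,-2)$.
$$
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|l|c}
L&\text{resolutions}&\text{bound on }r(L)\\ \hline
{\rm L9n15}&T(3,4),\ U&5+1\\
C_3&T(3,5),\ U&7+1\\
C_2&{\rm L9n15},\ H&6+2\\
C_1&T(3,4),\ T(2,-3)&5+3\\
D&{\rm L7n1},\ U\sqcup U&6+2\\
{\rm L7n2}&5_2,\ U&7+1
\end{array}
$$
The bounds for L9n15, $C_2$ and $D$ are sharp by Theorem \ref{thm_BaSe}. The bound for L7n2 is sharp because its determinant is $8$. For $j=1,3$, the cabling formula gives $\Delta_{C_j}=(1+x^2y)(1+x^jy^2)$ up to a unit. So $\|F_{C_j}\|=16$, and $r(C_j)\ge8$ by Theorem \ref{thm_Nahm}.
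\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_detection}]
(1) For the four links of rank $12$ with a trefoil component, Theorem \ref{thm_BaSe} is an equality. Their ranks in consecutive internal gradings are therefore $(1,0,3,1,3,2,1,1)$ or the reverse sequence. For $T(2,\pm6)$ the ranks are $(1,0,2,1,2,2,2,1,1)$ or the reverse; see \cite[Section 4]{LXZ}. The sequence thus tells the two families apart and determines the chirality.

The location of the sequence then determines the linking number. In the first family this follows from Theorem \ref{thm_BaSe}. In the second, reversing one component shifts the internal grading by $\pm12$. The four links of the first family have $|\lk|=0,1,2,3$, so the unoriented link is determined. All five links are invertible, and the orientations of $T(2,3)\sqcup U$ are all isotopic, so the oriented link is determined as well.

(2) The bi-graded group determines the Jones polynomial, and hence the number of components and the determinant. The 2-component links of rank $16$ have determinants $8,8,8,0,0$, in the order of Theorem \ref{thm_main}. The 3-component ones have determinants $0,8,4,0$.

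By \eqref{eq_W3} and \eqref{eq_Wj}, for any orientation the Jones polynomial of $C_j$ is
$$
q^6+q^{10}+q^{20}+(-1)^jq^{2j+12}
$$
up to a unit. That of $T(2,4)\sqcup U$ is $1+q^2+q^4+q^{10}$ up to a unit. These polynomials distinguish $C_1$, $C_3$ and their mirror images from one another. They also distinguish $C_2$ from $T(2,\pm4)\sqcup U$. Finally, $C_2$ and $D$ are distinguished from their mirror images by Theorem \ref{thm_BaSe} and \eqref{eq_internal}.
\end{proof}

\begin{remark}
The Khovanov homology of a knot has rank congruent to $2$ modulo $4$, so Theorem \ref{thm_main} lists all links of rank $12$ or $16$. It does not address knots of rank $10$ or $14$: the homotopy used in Lemma \ref{lem_neighbor} requires a second component.
\end{remark}

\begin{thebibliography}{BaSe}

\bibitem[Ada]{Ada} C. Adams, \emph{Thrice-punctured spheres in hyperbolic 3-manifolds}, Trans. Amer. Math. Soc. 287 (1985).

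\bibitem[BS]{BS} J. Baldwin and S. Sivek, \emph{Khovanov homology detects the trefoils}, Duke Math. J. 171 (2022).

\bibitem[BaSe]{BaSe} J. Batson and C. Seed, \emph{A link-splitting spectral sequence in Khovanov homology}, Duke Math. J. 164 (2015).

\bibitem[Bin]{Bin} F. Binns, \emph{Closures of 3-braids and detection}, arXiv:2407.11145.

\bibitem[BD1]{BD1} F. Binns and S. Dey, \emph{Rank bounds in link Floer homology and detection results}, arXiv:2201.03048.

\bibitem[BD2]{BD2} F. Binns and S. Dey, \emph{Floer homology, clasp-braids and detection results}, arXiv:2405.11224.

\bibitem[BKL]{BKL} J. Birman, K. H. Ko and S. J. Lee, \emph{A new approach to the word and conjugacy problems in the braid groups}, Adv. Math. 139 (1998).

\bibitem[BLZ]{BLZ} M. Borodzik, B. Liu and I. Zemke, \emph{Heegaard Floer homology and plane curves with non-cuspidal singularities}, arXiv:2104.13709.

\bibitem[Dow]{Dow} N. Dowlin, \emph{A spectral sequence from Khovanov homology to knot Floer homology}, J. Amer. Math. Soc. 37 (2024).

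\bibitem[Ju1]{Ju1} A. Juh\'asz, \emph{Floer homology and surface decompositions}, Geom. Topol. 12 (2008).

\bibitem[Ju2]{Ju2} A. Juh\'asz, \emph{The sutured Floer homology polytope}, Geom. Topol. 14 (2010).

\bibitem[KAT]{KAT} \emph{The Knot Atlas}, \url{http://katlas.org}.

\bibitem[Kho]{Kho} M. Khovanov, \emph{A categorification of the Jones polynomial}, Duke Math. J. 101 (2000).

\bibitem[Kim]{Kim} J. Kim, \emph{Links of second smallest knot Floer homology}, arXiv:2011.11810.

\bibitem[KM]{KM} P. Kronheimer and T. Mrowka, \emph{Khovanov homology is an unknot-detector}, Publ. Math. IH\'ES 113 (2011).

\bibitem[LXZ]{LXZ} Z. Li, Y. Xie and B. Zhang, \emph{Two detection results of Khovanov homology on links}, arXiv:2005.05897.

\bibitem[Mar]{Mar} G. Martin, \emph{Khovanov homology detects $T(2,6)$}, Math. Res. Lett. 29 (2022).

\bibitem[Mo1]{Mo1} H. Morton, \emph{Exchangeable braids}, in Low-dimensional topology, London Math. Soc. Lecture Note Ser. 95 (1985), 86--105.

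\bibitem[Mo2]{Mo2} H. Morton, \emph{The multivariable Alexander polynomial for a closed braid}, Contemp. Math. 233 (1999).

\bibitem[MR]{MR} H. Morton and M. Rampichini, \emph{Mutual braiding and the band presentation of braid groups}, arXiv:math/9907017.

\bibitem[Nah]{Nah} G. Nahm, \emph{Spectral sequences in unoriented link Floer homology}, arXiv:2505.01914.

\bibitem[OS1]{OS1} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks, link invariants and the multi-variable Alexander polynomial}, Algebr. Geom. Topol. 8 (2008).

\bibitem[OS2]{OS2} P. Ozsv\'ath and Z. Szab\'o, \emph{Link Floer homology and the Thurston norm}, J. Amer. Math. Soc. 21 (2008).

\bibitem[Shu]{Shu} A. Shumakovitch, \emph{Torsion of Khovanov homology}, Fund. Math. 225 (2014).

\bibitem[Thu]{Thu} W. Thurston, \emph{Hyperbolic structures on 3-manifolds, II: Surface groups and 3-manifolds which fiber over the circle}, arXiv:math/9801045.

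\bibitem[Tor]{Tor} G. Torres, \emph{On the Alexander polynomial}, Ann. of Math. 57 (1953).

\bibitem[Tur]{Tur} P. Turner, \emph{Calculating Bar-Natan's characteristic two Khovanov homology}, J. Knot Theory Ramifications 15 (2006).

\bibitem[XZ1]{XZ1} Y. Xie and B. Zhang, \emph{Classification of links with Khovanov homology of minimal rank}, arXiv:1909.10032.

\bibitem[XZ2]{XZ2} Y. Xie and B. Zhang, \emph{On links with Khovanov homology of small ranks}, arXiv:2005.04782.

\bibitem[Zem]{Zem} I. Zemke, \emph{Graph cobordisms and Heegaard Floer homology}, arXiv:1512.01184.

\end{thebibliography}

\end{document}
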